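\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\rmk}{\medskip\noindent{\bf Remark.\quad}}
\newcommand{\df}[1]{{\bf\emph{#1}}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rrpp}{\rr_{>0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PosSLP}{\mathrm{PosSLP}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}

\title{A convex characterization of complex-balanced realizations,\\ and the complexity of deciding whether one exists}
\author{Claude}
\date{Autonomous unpublished manuscript}

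\begin{document}
\maketitle

\begin{abstract}
A polynomial or power-law dynamical system can be generated by many reaction networks, and if one of these realizations is complex-balanced, then the system has strong stability properties. Craciun, Jin and Yu showed that the search for such a realization needs no new vertices. What remains is a nonconvex problem, unless a steady state is known in advance. We show that the realizations and their steady states are together the solutions of one explicit convex feasibility problem. We also determine the complexity of the question. It can be decided exactly with polynomially many arithmetic operations, and up to a relative error $\eps$ in the rate constants with a number of bit operations polynomial in the input size and $\log(1/\eps)$. The exact question is polynomial-time equivalent to $\PosSLP$, even for bimolecular networks. The characterization and the algorithms also apply to detailed balancing.
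\end{abstract}

\section{Introduction}

Reaction networks with mass-action kinetics are a standard source of nonlinear models in chemistry, cell biology and population dynamics. Such models may oscillate or have several stable states. The \emph{complex-balanced} systems of Horn and Jackson do neither: they have a Lyapunov function, and each stoichiometric compatibility class contains exactly one positive steady state, which is asymptotically stable~\cite{HJ}.

These conclusions concern the differential equations, and the equations do not determine the network. A system that is not complex-balanced may therefore have a complex-balanced realization, and inherit its stability. Craciun, Jin and Yu~\cite{CJY} proved that if such a realization exists, then there is one that uses only the source vertices of the given network. This makes the search finite. For mass-action systems it leads to a nonlinear, nonconvex feasibility problem, in which the new rate constants and the steady state are both unknown~\cite[Section 5.2]{CJY}.

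Two ways of approaching this problem have been developed. If a steady state is supplied with the input, the problem is a linear program; this is due to Szederk\'enyi and Hangos~\cite{SH}, and was extended to linear conjugacy in~\cite{JSS}. Otherwise one can use quantifier elimination, which also describes the whole set of admissible rate constants~\cite{BCS}. Boros et al.~\cite{Boros} simplified the elimination by means of a polyhedral cone of fluxes. M\"uller, Deshpande and Regensburger~\cite{MDR} recently removed the concentrations, leaving binomial equations on that cone. To our knowledge, no convex formulation and no polynomial bound on the cost of deciding the question have been given.

In this paper we give both, and we prove a matching lower bound. To state the results, collect the terms of a mass-action system on $\rrpp^n$ by monomials:
\begin{equation}\label{eq:f}
 \frac{dx}{dt}=f(x)=\sum_{i=1}^N x^{y_i}w_i ,
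\end{equation}
where $y_1,\dots,y_N\in\rr^n$ are distinct and $w_1,\dots,w_N\in\rr^n$ are nonzero. If the data are rational, $L$ denotes their total length in binary. The problem $\PosSLP$ asks whether the integer computed from $1$ by a given sequence of additions, subtractions and multiplications is positive~\cite{ABKM}.

\bigskip
Our main result is the following.

\begin{thm*}
\begin{enumerate}[label=(\alph*)]
\item The system \eqref{eq:f} has a complex-balanced realization if and only if there are $k_{ij},q_{ij}\ge0$ $(i\ne j)$ and $\xi\in\rr^n$ satisfying the convex constraints
\[
 \sum_{j\ne i}k_{ij}(y_j-y_i)=w_i,\qquad
 \sum_{j\ne i}\Big(k_{ij}\log\frac{k_{ij}}{q_{ij}}-k_{ij}+q_{ji}\Big)\le w_i\cdot\xi
 \qquad(i=1,\dots,N).
\]
In every solution, the $k_{ij}$ are the rate constants of such a realization, and $e^\xi$ is a complex-balanced steady state.
\item For rational data and $0<\eps<1$, an algorithm using $\poly(L,\log(1/\eps))$ bit operations certifies either that \eqref{eq:f} has no complex-balanced realization, or that $\sum_i\theta_ix^{y_i}w_i$ has one for some $\theta_i\in[1-\eps,1+\eps]$.
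\item For rational data, the existence of a complex-balanced realization can be decided exactly with $\poly(L)$ arithmetic operations and comparisons. This decision problem is polynomial-time equivalent to $\PosSLP$, and remains so for bimolecular networks.
\end{enumerate}
\end{thm*}

No steady state is given or assumed to exist, and nothing is assumed about the dimension, the degree or the structure of the network. By (c), the exact question can be answered with polynomially many \emph{bit} operations if and only if $\PosSLP\in\mathrm P$. This is an open problem, and a positive answer would also put the sum-of-square-roots problem in $\mathrm P$~\cite{ABKM}. So the tolerance in (b) cannot be removed without settling it. The tolerance can be removed for polynomial systems of bounded degree in a bounded number of species (Corollary~\ref{cor:fixed}).

Several of our tools come from elsewhere. Relative entropy was used to certify inequalities between exponentials in~\cite{CS}, and to derive the Horn--Jackson inequality in~\cite{Gop}; Fleming and Thiele~\cite{FT26} approach general steady states through a sequence of exponential cone programs. Cutting planes for inequalities of Minty type, such as the Horn--Jackson inequality, are studied in~\cite{AFSZ}. They give a small residual, which is not enough here (Example~\ref{ex:scales}); our remedy is in the spirit of the layered least squares of Vavasis and Ye~\cite{VY}. Newton's method was combined with a $\PosSLP$ oracle in~\cite{ABKM,ESY}. Simulations of arithmetic circuits by squarings or by very small quantities appear in~\cite{TV,EY}.

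Section~\ref{sec:crn} fixes the terminology, and Section~\ref{sec:flux} treats the linear part of the problem. Part (a) is proved in Section~\ref{sec:convex}, together with its versions for detailed balancing and linear conjugacy. Section~\ref{sec:num} contains the algorithms, and Section~\ref{sec:hard} the lower bound.

\section{Reaction Networks and Mass-Action Systems}\label{sec:crn}

We write $x^y=x_1^{y_1}\cdots x_n^{y_n}$ and $|\cdot|$ for the Euclidean norm. Logarithms and exponentials of vectors are taken by coordinates.

\begin{defn}
A \df{reaction network} is a finite directed graph without loops whose vertices are points of $\rr^n$. Positive rate constants $\kappa_{y\to y'}$ on its edges define a \df{mass-action system}
\[
 \frac{dx}{dt}=\sum_{y\to y'}\kappa_{y\to y'}\,x^y(y'-y),\qquad x\in\rrpp^n .
\]
It is a \df{realization} of $f$ if the right-hand side equals $f$. The network is \df{bimolecular} if its vertices lie in $\zz^n_{\ge0}$ and have coordinate sum at most $2$.
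\end{defn}

\begin{defn}
The \df{flux} of the edge $y\to y'$ at the state $x$ is $\kappa_{y\to y'}x^y$. A state $x\in\rrpp^n$ is \df{complex-balanced} if at every vertex the incoming and outgoing fluxes have the same sum. It is \df{detailed-balanced} if every edge has a reverse edge with the same flux. A mass-action system with such a state is called complex-balanced or detailed-balanced, respectively.
\end{defn}

Detailed-balanced states are complex-balanced, and complex-balanced states are steady states. We always write $f$ as in \eqref{eq:f}, exclude the trivial case $f=0$, and put
\[
 S=\Span\{w_1,\dots,w_N\},\qquad s=\dim S .
\]
The reactions $y_i\to y_i+w_i$ with unit rate constants realize $f$. Applied to this network, the theorem of Craciun, Jin and Yu reads as follows.

\begin{thm}[{\cite[Theorems 4.7 and 4.9]{CJY}}]\label{thm:CJY}
If $f$ has a complex-balanced (respectively, detailed-balanced) realization, then it has one whose vertices are among $y_1,\dots,y_N$.
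\end{thm}

Thus $f$ has a complex-balanced realization if and only if there are $k=(k_{ij})_{i\ne j}\ge0$ and $x\in\rrpp^n$ such that, for all $i$,
\begin{align}
 \sum_{j\ne i}k_{ij}(y_j-y_i)&=w_i,\label{eq:DE}\\
 \sum_{j\ne i}k_{ij}x^{y_i}&=\sum_{j\ne i}k_{ji}x^{y_j}.\label{eq:CB}
\end{align}
Here $k_{ij}=0$ means that $y_i\to y_j$ is absent. For detailed balancing, \eqref{eq:CB} is replaced by $k_{ij}x^{y_i}=k_{ji}x^{y_j}$. The next lemma is classical~\cite{HJ}; we need its exact form.

\begin{lem}\label{lem:HJ}
Suppose $(k,x^*)$ satisfies \eqref{eq:DE} and \eqref{eq:CB}. Let $\psi(t)=e^t-1-t$. For $x\in\rrpp^n$ and $\eta=\log x-\log x^*$,
\begin{equation}\label{eq:HJ}
 -f(x)\cdot\eta=\sum_{i\ne j}x^{y_i}k_{ij}\,\psi\big((y_j-y_i)\cdot\eta\big).
\end{equation}
Moreover, $f(x)=0$ if and only if $\eta\in S^\perp$. Every such $x$ is complex-balanced for $k$, and is detailed-balanced if $x^*$ is.
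\end{lem}
\begin{proof}
By \eqref{eq:CB},
\[
 \sum_{i\ne j}x^{y_i}k_{ij}\big(e^{(y_j-y_i)\cdot\eta}-1\big)=\sum_{i\ne j}k_{ij}(x^*)^{y_i}\big(e^{y_j\cdot\eta}-e^{y_i\cdot\eta}\big)=0 .
\]
With \eqref{eq:DE} this gives \eqref{eq:HJ}. If $f(x)=0$ or $\eta\in S^\perp$, the left side of \eqref{eq:HJ} vanishes. Since $\psi(t)>0$ for $t\neq0$, we get $(y_j-y_i)\cdot\eta=0$ whenever $k_{ij}>0$. Hence $\eta\in S^\perp$. Also, on each connected component the fluxes at $x$ are a common multiple of those at $x^*$. So they are balanced in the same sense, and $f(x)=0$.
\end{proof}

\section{Fluxes on Reaction Networks}\label{sec:flux}

Equations \eqref{eq:DE} and \eqref{eq:CB} are linear in the fluxes $J_{ij}=k_{ij}x^{y_i}$ and the monomials $c_i=x^{y_i}$. The following cone is a version of those in~\cite{Boros,MDR}.

\begin{defn}
The \df{flux cone} $C$ is the set of $c\in\rr^N_{\ge0}$ for which there is $J=(J_{ij})_{i\ne j}\ge0$ with
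\[
 \sum_{j\ne i}J_{ij}(y_j-y_i)=c_iw_i,\qquad \sum_{j\ne i}J_{ij}=\sum_{j\ne i}J_{ji}\qquad(i=1,\dots,N).
\]
For detailed balancing, the second condition is replaced by $J_{ij}=J_{ji}$. A vector $p\in\rrpp^N$ is \df{$t$-close to $C$} if some $c\in C$ satisfies $|c_i-p_i|\le tp_i$ for all $i$.
\end{defn}

In this section and in Section~\ref{sec:num}, either version of $C$ may be used, and we call $f$ \df{realizable} if it has a realization of the corresponding kind. With $x^Y=(x^{y_1},\dots,x^{y_N})$, Theorem~\ref{thm:CJY} says that
\[
 f\text{ is realizable}\iff x^Y\in C\text{ for some }x\in\rrpp^n .
\]
This condition is unchanged if all $w_i$ are multiplied by one positive number, or if the $y_i$ are dilated by a positive factor and translated. For rational data we therefore assume from now on that $y_i\in\zz^n_{\ge0}$ and $w_i\in\zz^n$, which increases $L$ only polynomially. Each occurrence of $\poly$ denotes a fixed polynomial.

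We shall test closeness to $C$ for vectors whose entries are too long to write down. The rounding method of Frank and Tardos~\cite{FT} allows this. We recall its proof, because it matters how the input is accessed. Let
\[
 \widehat C=\{(p,p')\in\rr^{2N}: p\le c\le p'\text{ for some }c\in C\},
\]
so that $p$ is $t$-close to $C$ if and only if $((1-t)p,(1+t)p)\in\widehat C$.

\begin{lem}\label{lem:LP}
The cone $\widehat C$ is defined by inequalities $z\cdot\pi\ge0$ with $z\in\zz^{2N}$ and $\|z\|_1\le B=2^{\poly(L)}$. Whether a point $\pi\in\rr^{2N}$ lies in $\widehat C$ can be decided in time $\poly(L)$, given an oracle for the sign of $z\cdot\pi$ for integer vectors $z$.
\end{lem}
\begin{proof}
The first statement follows from Farkas' lemma and Cramer's rule. For the second, put $\pi^{(1)}=\pi$. While $\pi^{(t)}\ne0$, let $m_t=\|\pi^{(t)}\|_\infty$ and compute $\poly(L)$ binary digits of $\pi^{(t)}/m_t$ by bisection. Simultaneous Diophantine approximation~\cite{LLL} then yields, in polynomial time, an integer $1\le q_t\le2^{\poly(L)}$ and an integer vector $h^{(t)}$ such that
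\[
 \pi^{(t+1)}:=q_t\pi^{(t)}-m_th^{(t)}\quad\text{satisfies}\quad\|\pi^{(t+1)}\|_\infty<m_t/B .
\]
Each coordinate of $\pi^{(t)}$ equal to $0$ or $\pm m_t$ becomes $0$, so there are at most $2N$ rounds. Every number that is compared is an integer combination of the entries of $\pi$, with coefficients of $\poly(L)$ bits.

If $z$ is integral and $\|z\|_1\le B$, then $|z\cdot\pi^{(t+1)}|<m_t$. Hence the sign of $z\cdot\pi$ is the first nonzero sign among $z\cdot h^{(1)},z\cdot h^{(2)},\dots$, or zero if there is none. For a large enough integer $M=2^{\poly(L)}$, the same is true of $z\cdot\bar\pi$, where $\bar\pi=\sum_tM^{-t}h^{(t)}$. Thus $\pi\in\widehat C$ if and only if $\bar\pi\in\widehat C$, and this is a rational linear program of polynomial size.
\end{proof}

\section{Complex balancing without a known steady state}\label{sec:convex}

In this section the data may be arbitrary real vectors. The difficulty in \eqref{eq:CB} is the product of the unknowns $k_{ij}$ and $x^{y_i}$. Our idea is to introduce the rate constants of the time-reversed network as additional unknowns $q_{ij}$. The state then enters only through its logarithm, and does so linearly.

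We use the conventions $0\log(0/b)=0$ for $b\ge0$ and $a\log(a/0)=+\infty$ for $a>0$. The function $a\log(a/b)$ is jointly convex on $\rr_{\ge0}^2$. The function $\mathcal D(a,b)=a\log(a/b)-a+b$ is nonnegative, and vanishes only for $a=b$.

\begin{thm}\label{thm:convex}
Let $k,q\ge0$ and $\xi\in\rr^n$, and suppose $k$ satisfies \eqref{eq:DE}. Then the convex inequalities
\begin{equation}\label{eq:RE}
 \sum_{j\ne i}\Big(k_{ij}\log\frac{k_{ij}}{q_{ij}}-k_{ij}+q_{ji}\Big)\le w_i\cdot\xi\qquad(i=1,\dots,N)
\end{equation}
hold if and only if $x=e^\xi$ is complex-balanced for $k$ and $q_{ij}=k_{ij}x^{y_i-y_j}$ for all $i\ne j$.

Consequently, $f$ has a complex-balanced realization if and only if \eqref{eq:DE} and \eqref{eq:RE} have a solution with $k,q\ge0$. It has a detailed-balanced realization if and only if they have such a solution with $q_{ij}=k_{ji}$ for all $i\neq j$.
\end{thm}
\begin{proof}
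Let $c_i=e^{y_i\cdot\xi}$, and let $\sigma_i$ be the left side of \eqref{eq:RE} minus the right side. By \eqref{eq:DE}, $w_i\cdot\xi=\sum_jk_{ij}\log(c_j/c_i)$. Therefore
\begin{equation}\label{eq:sigma}
 c_i\sigma_i=\sum_{j\ne i}\Big(c_ik_{ij}\log\frac{c_ik_{ij}}{c_jq_{ij}}-c_ik_{ij}+c_iq_{ji}\Big).
\end{equation}
Summing over $i$, and exchanging $i$ and $j$ in the last term, gives
\[
 \sum_ic_i\sigma_i=\sum_{i\ne j}\mathcal D(c_ik_{ij},c_jq_{ij})\ge0 .
\]
So if all $\sigma_i\le0$, then all $\sigma_i=0$, and $c_ik_{ij}=c_jq_{ij}$ for all $i\ne j$. Whenever the latter relations hold, \eqref{eq:sigma} becomes
\[
 c_i\sigma_i=\sum_{j\ne i}(c_jk_{ji}-c_ik_{ij}),
\]
which is the incoming flux minus the outgoing flux at $y_i$. This proves both directions of the first statement.

For a solution, $q_{ij}=k_{ji}$ means $c_ik_{ij}=c_jk_{ji}$. The remaining statements now follow from Theorem~\ref{thm:CJY}.
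\end{proof}

\begin{ex}
For $dx/dt=a-bx$ with $a,b>0$, equation \eqref{eq:DE} gives $k_{12}=a$ and $k_{21}=b$. The inequalities are
\[
 a\log(a/q_{12})-a+q_{21}\le a\xi,\qquad b\log(b/q_{21})-b+q_{12}\le-b\xi .
\]
Their only solution is $q_{12}=b$, $q_{21}=a$, $\xi=\log(a/b)$.
\end{ex}

\rmk Every solution satisfies \eqref{eq:RE} with equality, so the problem is never strictly feasible. For this reason we do not deduce running times from general results on convex programming, and give separate arguments in Section~\ref{sec:num}.

\subsection{Connection to linear conjugacy}

One may also allow a change of variables $z=Ax$, where $A=\diag(\rho)$ and $\rho\in\rrpp^n$. If the system for $z$ has a complex-balanced realization for some $\rho$, then $f$ is \df{linearly conjugate} to a complex-balanced system. The method of~\cite{JSS} for this problem requires a steady state. It is not needed.

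\begin{cor}\label{cor:conj}
The system $f$ is linearly conjugate to a complex-balanced system if and only if the convex constraints
\[
 \sum_{j\ne i}k_{ij}(y_j-y_i)=\diag(\rho)\,w_i,\qquad
 \sum_{j\ne i}\Big(k_{ij}\log\frac{k_{ij}}{q_{ij}}-k_{ij}+q_{ji}\Big)\le w_i\cdot\zeta
 \qquad(i=1,\dots,N)
\]
have a solution with $k,q\ge0$, $\rho\in\rrpp^n$ and $\zeta\in\rr^n$.
\end{cor}
\begin{proof}
The system for $z$ is $dz/dt=\sum_i(A^{-1}z)^{y_i}Aw_i$. Its terms at $z=Ax$ are the terms of $Af$ at $x$, so it has a complex-balanced realization if and only if $Af$ does. Apply Theorem~\ref{thm:convex} to $Af$, and substitute $\zeta=A\xi$.
\end{proof}

\section{Numerical methods}\label{sec:num}

We now prove part (b) of the main theorem and the upper bound in part (c). We first compute a point that is close to the steady state \emph{if} $f$ is realizable, and then test that point with Lemma~\ref{lem:LP}. Throughout, the data are integers as in Section~\ref{sec:flux}, and $d=\max(2,\deg f)\le2^L$.

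\subsection{A priori bounds}

Choose a set $I$ of $s$ coordinates such that the projection onto $\rr^I$ is injective on $S$. Then $\rr^n=\rr^I\oplus S^\perp$. We fix $x_j=1$ for $j\notin I$, and regard $x$ and $\xi=\log x$ as vectors in $\rr^s$. Let $a_i,v_i\in\zz^s$ be the projections of $y_i,w_i$, and put
\[
 c_i(\xi)=e^{a_i\cdot\xi},\qquad F(\xi)=\sum_ic_i(\xi)v_i .
\]
The $v_i$ are nonzero and span $\rr^s$. If $f$ is realizable, Lemma~\ref{lem:HJ} shows that $F$ has exactly one zero $\xi^*$, and that $(c_i(\xi^*))_i\in C$.

We use the following consequence of effective quantifier elimination \cite[Theorem 14.16]{BPR} and Cauchy's bound on roots. Suppose a subset of $\rr$ is defined by a formula with $s$ existentially quantified variables, using integer polynomials of degree at most $d+1$ whose coefficients have at most $\tau$ bits. Then every nonzero boundary point $t$ of the set satisfies $\big|\log|t|\big|\le\tau d^{O(s)}$, regardless of the number of polynomials.

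\begin{lem}\label{lem:bounds}
One can compute integers $R,\Gamma\le\poly(L)\,d^{O(s)}$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $f$ is realizable, then $|\xi^*|\le R-1$.
\item If $x^Y$ is $2^{-\Gamma}$-close to $C$ for some $x\in\Omega:=[4^{-R},4^R]^s$, then $f$ is realizable.
\end{enumerate}
\end{lem}
\begin{proof}
The point $e^{\xi^*}$ is the only positive solution of $\sum_ix^{a_i}v_i=0$. Applying the bound above to each of its coordinates gives (i).

For (ii), consider the set of $t\ge0$ such that $x^Y$ is $t$-close to $C$ for some $x\in\Omega$. It contains $1$ because $0\in C$, and it is closed because $\Omega$ is compact. So it is an interval $[\Delta,\infty)$. By Lemma~\ref{lem:LP}, it has a description as above with $\tau=\poly(L)+2R$. Hence either $\Delta=0$ or $\Delta>2^{-\Gamma}$, for a suitable $\Gamma$. If $\Delta=0$, then $f$ is realizable.
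\end{proof}

Fix an integer $H=2^{\poly(L)}$ that is at least $2$, $N$, $2R$, all $|v_i|$, $|a_i|$ and $|y_j-y_i|$, and the coordinate sum of every vertex of the polyhedra
\[
 K_i=\Big\{(k_{ij})_{j\ne i}\ge0:\ \sum_{j\ne i}k_{ij}(y_j-y_i)=w_i\Big\}.
\]
Cramer's rule provides such an $H$. Put $\mu=1/(2H^3)$. We need a quantitative form of \eqref{eq:HJ} that does not mention the unknown realization.

\begin{lem}\label{lem:diss}
If $f$ is realizable and $|\eta|\le H$, then
\[
 \sum_ic_i(\xi^*+\eta)\big(v_i\cdot\eta+\mu\,(v_i\cdot\eta)^2\big)\le0 .
\]
\end{lem}
\begin{proof}
Let $k$ be a complex-balanced realization on $y_1,\dots,y_N$. Its $i$th row lies in $K_i$, so it is a convex combination $(\bar k_{ij})_j$ of vertices of $K_i$ plus a nonnegative vector. In particular, $\bar k_{ij}\le k_{ij}$ and $\sum_j\bar k_{ij}\le H$.

Regard $\eta$ as a vector in $\rr^I\subseteq\rr^n$, and let $t_{ij}=(y_j-y_i)\cdot\eta$. Then $|t_{ij}|\le H^2$. The elementary inequality $\psi(t)\ge t^2/(2+|t|)$ gives $t_{ij}^2\le2H^2\psi(t_{ij})$. By the Cauchy--Schwarz inequality,
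\[
 (v_i\cdot\eta)^2=\Big(\sum_j\bar k_{ij}t_{ij}\Big)^2\le H\sum_j\bar k_{ij}t_{ij}^2\le2H^3\sum_jk_{ij}\psi(t_{ij}).
\]
Now apply \eqref{eq:HJ}.
\end{proof}

\subsection{Locating the steady state}

By Lemma~\ref{lem:diss}, $F(\xi)\cdot(\xi^*-\xi)\ge0$, so each value of $F$ confines $\xi^*$ to a half-space. But $F$ can be extremely small far from $\xi^*$.

\begin{ex}\label{ex:scales}
Take $0\rightleftharpoons X_1$ and $2X_j\rightleftharpoons X_{j+1}$ for $1\le j<n$. Let all rate constants be $1$, except for a rate constant $2$ on $X_1\to0$. The system is detailed-balanced at $x_j=2^{-2^{j-1}}$. Doubling $x_n$ destroys the balance of the last pair of reactions, yet changes $f$ by only $O(2^{-2^{n-1}})$.
\end{ex}

To see all scales at once, we sort the monomials by size. At each scale we project away the directions that belong to larger monomials, and normalize what is left.

Call an ordering of $\{1,\dots,N\}$ \df{adapted to $\xi$} if $c_i(\xi)\le2c_j(\xi)$ whenever $j$ precedes $i$. Scan the $v_i$ in this order, and let $b_1,\dots,b_s$ be the indices at which their span grows. Let $\Pi_\ell$ be the orthogonal projection onto $\{v_{b_1},\dots,v_{b_{\ell-1}}\}^\perp$. If $\Pi_\ell v_i\ne0$, then $i$ does not precede $b_\ell$, so $c_i(\xi)\le2c_{b_\ell}(\xi)$. Set
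\[
 \alpha=\frac1{8H^{2s+3}},\quad\beta=16H^6,\quad\gamma=\frac{\alpha}{4\beta},\quad\lambda=\frac{\alpha\gamma^{s-1}}2,\quad\Lambda=8H^3 .
\]
All these numbers have $\poly(L)$ bits.

\begin{defn}
The \df{layered vector} at $\xi$, for an adapted ordering, is
\[
 g(\xi)=\sum_{\ell=1}^s\gamma^{\ell-1}g_\ell(\xi),\qquad\text{where}\quad g_\ell(\xi)=\frac{\Pi_\ell F(\xi)}{c_{b_\ell}(\xi)} .
\]
\end{defn}

The following is our main technical lemma. Its constants do not depend on the sizes of the monomials at the steady state.

\begin{lem}\label{lem:layer}
Suppose $f$ is realizable, and $\eta=\xi-\xi^*$ satisfies $|\eta|\le H$. For every ordering adapted to $\xi$,
\[
 g(\xi)\cdot\eta\le-\lambda|\eta|^2\qquad\text{and}\qquad|g(\xi)|\le\Lambda|\eta| .
\]
\end{lem}
\begin{proof}
Let $\eta_1,\dots,\eta_s$ be the coordinates of $\eta$ in the orthonormal basis obtained from $v_{b_1},\dots,v_{b_s}$ by the Gram--Schmidt process. Fix $\ell$, and write
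\[
 \zeta=\eta-\Pi_\ell\eta,\qquad r_i=c_i(\xi)/c_{b_\ell}(\xi),\qquad t_i=v_i\cdot\Pi_\ell\eta .
\]
Sums over $i$ below are restricted to the indices with $\Pi_\ell v_i\ne0$, for which $r_i\le2$. Thus $g_\ell\cdot\eta=\sum_ir_it_i$ and $|g_\ell|\le2H^2$. The number $|\Pi_\ell v_{b_\ell}|^2$ is a quotient of two positive integer Gram determinants, with denominator at most $H^{2s}$. Hence $t_{b_\ell}^2\ge H^{-2s}\eta_\ell^2$. We claim that
\begin{equation}\label{eq:level}
 g_\ell\cdot\eta\le-\alpha\eta_\ell^2+\beta|\zeta|^2=-\alpha\eta_\ell^2+\beta\sum_{m<\ell}\eta_m^2 .
\end{equation}

If $|\zeta|>1/(2H)$, then $g_\ell\cdot\eta+\alpha\eta_\ell^2\le2H^3+1\le\beta|\zeta|^2$. Suppose instead that $|\zeta|\le1/(2H)$, and put
\[
 r_i'=r_ie^{-a_i\cdot\zeta}=c_i(\xi^*+\Pi_\ell\eta)/c_{b_\ell}(\xi).
\]
Then $r_i'\le4$, $r'_{b_\ell}\ge1/2$ and $|r_i-r_i'|\le2H|\zeta|r_i'$. Lemma~\ref{lem:diss}, applied to $\Pi_\ell\eta$, gives $\sum_ir_i't_i\le-\mu\sum_ir_i't_i^2$. Therefore
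\[
 g_\ell\cdot\eta\le\sum_ir_i'\big(2H|\zeta||t_i|-\mu t_i^2\big)
 \le\sum_ir_i'\Big(\frac{2H^2|\zeta|^2}{\mu}-\frac\mu2t_i^2\Big)
 \le16H^6|\zeta|^2-\frac\mu4t_{b_\ell}^2 ,
\]
which proves \eqref{eq:level}.

Multiply \eqref{eq:level} by $\gamma^{\ell-1}$ and sum over $\ell$. The coefficient of $\eta_m^2$ is at most $\gamma^{m-1}(-\alpha+2\beta\gamma)\le-\lambda$. This is the first inequality.

For the second, it suffices to show that $|g_\ell|\le4H^3|\eta|$. If $|\eta|>1/(2H)$, this follows from $|g_\ell|\le2H^2$. Otherwise, use $F(\xi^*)=0$ to write $g_\ell=\sum_ir_i(1-e^{-a_i\cdot\eta})\Pi_\ell v_i$, and note that $|1-e^{-a_i\cdot\eta}|\le2H|\eta|$.
\end{proof}

\begin{thm}\label{thm:locate}
There is an algorithm that, given $f$ and $0<\eps<1$, uses $\poly(L,\log(1/\eps))$ bit operations and either fails or returns a rational $\xi$ with $|\xi|\le R$. If $f$ is realizable, it does not fail, and $|\xi-\xi^*|\le\eps$.
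\end{thm}
\begin{proof}
For rational $\xi$, we sort the numbers $a_i\cdot\xi$ in decreasing order and compute the rational matrices $\Pi_\ell$. The only exponentials in $g(\xi)$ are ratios $c_i/c_{b_\ell}\le1$. So $g(\xi)$ can be approximated to any absolute accuracy in polynomial time.

Take $\eps$ to be a power of $1/2$, and put
\[
 \theta=\frac{\lambda\eps}2,\qquad\omega=\frac{\theta}{2\Lambda},\qquad\tau=\frac{\lambda\omega}4,\qquad r=\frac{\lambda\omega}{4\Lambda}.
\]
Run the central-cut ellipsoid method~\cite[Section 3.2]{GLS}, starting from the ball of radius $R$. At a center $\xi$ with $|\xi|>R$, use the cut that separates $\xi$ from this ball. Otherwise compute a rational $\tilde g$ with $|\tilde g-g(\xi)|\le\tau$. If $|\tilde g|\le\theta$, return $\xi$. If not, keep the half-space $\{\xi':\tilde g\cdot(\xi'-\xi)\ge0\}$. Fail when the volume is smaller than that of a ball of radius $r$. This takes polynomial time on every input.

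Suppose $f$ is realizable. If $\xi$ is returned, Lemma~\ref{lem:layer} gives $\lambda|\eta|\le|g(\xi)|\le\theta+\tau\le\lambda\eps$. If $|\tilde g|>\theta$, it gives $|\eta|>\omega$ and $|\tilde g|\le2\Lambda|\eta|$. In that case every $\xi'$ with $|\xi'-\xi^*|\le r$ satisfies
\[
 \tilde g\cdot(\xi'-\xi)\ge\lambda|\eta|^2-\tau|\eta|-2\Lambda r|\eta|=\lambda|\eta|\big(|\eta|-\tfrac34\omega\big)>0 .
\]
The ball of radius $r$ about $\xi^*$ lies in the initial ball and is never cut. So the algorithm cannot fail.
\end{proof}

\subsection{Dynamical equivalence up to a tolerance}

A \df{floating-point number} is a number $m2^b$, stored as two binary integers $m$ and $b$. For rational $t$, a floating-point approximation of $e^t$ with relative error $\eps$ can be found in time polynomial in the length of $t$ and $\log(1/\eps)$.

The sign of a sum of floating-point numbers can also be found in polynomial time. Sort the terms by exponent, discarding zeros. If the gap between the two largest exponents exceeds the total bit length of the other mantissas, the first term determines the sign. Otherwise add the first two terms exactly, and repeat.

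\begin{thm}\label{thm:approx}
There is an algorithm using $\poly(L,\log(1/\eps))$ bit operations that accepts every realizable $f$. Whenever it accepts, it returns a rational $\xi$ such that $\sum_i\theta_ix^{y_i}w_i$ is realizable, with steady state $e^\xi$, for some $\theta_i\in[1-\eps,1+\eps]$.
\end{thm}
\begin{proof}
Again take $\eps$ to be a power of $1/2$. Run the algorithm of Theorem~\ref{thm:locate} with accuracy $\eps/(100H)$, and reject if it fails. Compute floating-point numbers $p_i$ with $|\log p_i-a_i\cdot\xi|\le\eps/100$. Accept if and only if $p$ is $(\eps/4)$-close to $C$. By Lemma~\ref{lem:LP} and the discussion above, this test takes polynomial time.

If $f$ is realizable, then $|\log(c_i(\xi^*)/p_i)|\le\eps/50$, and the test succeeds. Conversely, if it succeeds, there is $c\in C$ with $c_i=\theta_ie^{a_i\cdot\xi}$ and $|\theta_i-1|\le\eps$. A flux $J$ belonging to $c$ gives the required realization, with rate constants $J_{ij}e^{-a_i\cdot\xi}$.
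\end{proof}

The perturbed system is generated by the same network as $f$: multiply the rate constants of the reactions leaving $y_i$ by $\theta_i$.

\begin{cor}\label{cor:fixed}
Realizability of a polynomial system can be decided exactly with $\poly(L)\,d^{O(s)}$ bit operations.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:approx} with $\eps=2^{-\Gamma}$. If the algorithm accepts, then $x=e^\xi$ lies in $\Omega$ and $x^Y$ is $\eps$-close to $C$. By Lemma~\ref{lem:bounds}(ii), $f$ is realizable.
\end{proof}

\subsection{Exact dynamical equivalence}

In general $\Gamma$ is exponential in $L$. Newton's method reaches this precision in polynomially many steps, provided that we start near enough to $\xi^*$. The layered vector shows that polynomially many correct bits suffice. For $x=e^\xi$, define
\begin{equation}\label{eq:newton}
 h=-\Big(\sum_ix^{a_i}v_ia_i^{T}\Big)^{-1}\sum_ix^{a_i}v_i,\qquad x_j^+=x_j(1+h_j).
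\end{equation}
This step is a rational function of $x$. Let $Q=4H^4/\lambda+3$.

\begin{lem}\label{lem:newton}
Suppose $f$ is realizable, and $\eta=\log x-\xi^*$ satisfies $|\eta|\le1/(2Q)$. Then $x^+$ is defined and positive, and $|\log x^+-\xi^*|\le Q|\eta|^2$.
\end{lem}
\begin{proof}
Order the indices by decreasing $c_i(\xi^*)$. This ordering is adapted to every $\xi$ in the ball $|\xi-\xi^*|\le1/(4H)$. Define
\[
 W=\sum_\ell\gamma^{\ell-1}\frac{\Pi_\ell}{c_{b_\ell}(\xi^*)},\qquad\Phi(\xi)=WF(\xi).
\]
The matrix $W$ is positive definite, since $\Pi_1$ is the identity. As $F(\xi^*)=0$, the maps $\Phi$ and $g$ have the same derivative at $\xi^*$. Lemma~\ref{lem:layer} therefore gives $u\cdot D\Phi(\xi^*)u\le-\lambda|u|^2$ for all $u$, and so $\|D\Phi(\xi^*)^{-1}\|\le1/\lambda$.

We have $\Phi(\xi^*+\eta)=\sum_ie^{a_i\cdot\eta}\,c_i(\xi^*)Wv_i$, and $|c_i(\xi^*)Wv_i|\le2H$. Hence the second derivative of $\Phi$ has norm at most $4H^4$ on the ball. For $|\eta|\le1/(2Q)$ it follows that $\|D\Phi(\xi)^{-1}\|\le2/\lambda$.

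Since $h=-DF(\xi)^{-1}F(\xi)=-D\Phi(\xi)^{-1}\Phi(\xi)$, Taylor's theorem gives
\[
 |\eta+h|\le(4H^4/\lambda)|\eta|^2\le|\eta|/2 .
\]
So $|h|\le\frac32|\eta|\le\frac12$, and $|\log(1+h)-h|\le|h|^2\le3|\eta|^2$. Adding the two estimates proves the lemma.
\end{proof}

\begin{thm}\label{thm:exact}
Whether a system with rational data has a complex-balanced realization can be decided with $\poly(L)$ operations $+,-,\times,\div$ and comparisons on rational numbers. The same holds for detailed-balanced realizations. Both problems are in $\mathrm P^{\PosSLP}$.
\end{thm}
\begin{proof}
Use Theorem~\ref{thm:locate} to compute a floating-point vector $x$ that satisfies $|\log x-\xi^*|\le1/(2Q)$ if $f$ is realizable. Apply \eqref{eq:newton} $t=\lceil\log_2\Gamma\rceil$ times. Reject if a step fails or is undefined, or if the final $x$ is not in $\Omega$. Otherwise accept if and only if $x^Y$ is $2^{-\Gamma}$-close to $C$, which we test by Lemma~\ref{lem:LP}.

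We have $t\le\poly(L)$. All powers that occur, including the initial $x$, the monomials, $4^R$ and $2^{-\Gamma}$, have exponents of $\poly(L)$ bits and are computed by repeated squaring. So the number of operations is polynomial.

If the algorithm accepts, then $f$ is realizable by Lemma~\ref{lem:bounds}(ii). Conversely, let $f$ be realizable. By Lemma~\ref{lem:newton}, the final point satisfies $Q|\eta|\le2^{-2^t}\le2^{-\Gamma}$. Then $x\in\Omega$, and
\[
 |c_i(\xi^*)-x^{a_i}|\le2H|\eta|\,x^{a_i}\le2^{-\Gamma}x^{a_i},
\]
so the algorithm accepts.

Finally, represent each number by straight-line programs for its numerator and denominator. Each comparison is then answered by a bounded number of $\PosSLP$ queries, as in~\cite{ABKM}.
\end{proof}

\rmk The proofs are unchanged if we require $J_{ij}=0$ for a prescribed set of pairs in the definition of $C$. By forbidding edges one at a time, we can therefore also find the graph of a realization with polynomially many operations.

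\section{A matching lower bound}\label{sec:hard}

We now show that the oracle in Theorem~\ref{thm:exact} is necessary. The idea is to encode the values of a straight-line program in very small deviations of a steady state from $(1,\dots,1)$. Two further species make complex balancing depend on the sign of the last deviation.

\begin{thm}\label{thm:hard}
Given a straight-line program with value $V$, one can construct in polynomial time a bimolecular mass-action system, with polynomially bounded integer rate constants, that has a complex-balanced realization if and only if $V>0$.
\end{thm}

First we put the program in a convenient form. A \df{layered circuit} computes integer vectors $v^{(0)}=(1),v^{(1)},\dots,v^{(T)}$, the last of which is a scalar. In a \emph{linear} layer, each entry is an integer linear form $\ell$ in the entries of the previous layer, with $\|\ell\|_1\le3$. In a \emph{squaring} layer, each entry is the square of an entry of the previous layer.

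We may assume that $v^{(T)}$ is a positive multiple of $1-2V$. Indeed, extend the program so that it computes $1-2V$. Suppose a layer holds $\kappa z_0,\dots,\kappa z_r$, where $\kappa>0$, $z_0=1$, and the $z_a$ are the values computed so far. Each old value $z_az_0$, and the next value $z_az_b$ or $(z_a\pm z_b)z_0$, is a product of two linear forms. By the identity $4pq=(p+q)^2-(p-q)^2$, three more layers produce $4\kappa^2$ times the extended list. At the end we keep only the last entry. Thus $v^{(T)}\ne0$, and $v^{(T)}<0$ if and only if $V>0$.

Place a chain of $2T$ squaring layers, each with one entry, in front of $v^{(0)}$. Assign species $X_1,\dots,X_m$ to all entries, layer by layer. So $X_1$ starts the chain, and $X_m$ is the output. Add three species $X_0$, $A$, $B$. Put $\delta=1/(1000m^2)$ and $u_j=x_j-1$, and consider
\begin{equation}\label{eq:hard}
\begin{aligned}
 dx_j/dt&=1-x_j^2+\delta\varphi_j(x)\qquad(0\le j\le m),\\
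 dx_A/dt&=\delta\,(1+x_m-x_A-x_Ax_B),\\
 dx_B/dt&=\delta\,(1+x_0-x_B-x_Ax_B).
\end{aligned}
\end{equation}
Here $\varphi_0=0$, $\varphi_1=1$, and for $j\ge2$,
\[
 \varphi_j=\begin{cases}
 2\ell^+(u)-2x_j\ell^-(u)&\text{if entry $j$ is the linear form }\ell=\ell^+-\ell^-,\\
 2(x_a^2-1)-4x_ju_a&\text{if entry $j$ is the square of entry $a$},
 \end{cases}
\]
where $\ell^\pm$ are the positive and negative parts of $\ell$. The coefficients of $\varphi_j$, as a polynomial in $x$, have absolute value at most $6$. Only the constant term and the terms $x_ax_j$ with $a<j$ can be negative.

The system is generated by reactions of the forms $0\to X$, $X\to0$, $X\to X+X'$, $2X\to X$, $2X\to X+X'$ and $X+X'\to X$, where $X,X'$ are species. So it is bimolecular. After the right-hand side is multiplied by $1/\delta$, the rate constants are integers of size $O(m^2)$.

\begin{lem}\label{lem:signal}
The system \eqref{eq:hard} has exactly one positive steady state. At this state $|u_j|\le\delta$ for all $j$. Moreover, $x_Ax_B<1$ if $V>0$, and $x_Ax_B>1$ otherwise.
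\end{lem}
\begin{proof}
We have $x_0=1$ and $0<u_1<\delta$. Suppose the deviations in some layer are at most $U\le\delta$ in absolute value, and let $j$ belong to the next layer. Its steady state equation is quadratic in $x_j$, with negative leading coefficient and positive constant term. So it has exactly one positive root. It can be written as
\[
 u_j(2+u_j+\nu_j)=2\delta\,G_j(u),
\]
where $(G_j,\nu_j)$ is $(\ell(u),2\delta\ell^-(u))$ or $(u_a^2,4\delta u_a)$. In both cases $|\nu_j|\le6\delta U$ and $|G_j(u)|\le3U$. Since $u_j>-1$, the bracket exceeds $1/2$, so $|u_j|\le12\delta U\le U$. Substituting this bound back gives
\begin{equation}\label{eq:gate}
 u_j=\delta\,G_j(u)(1+\theta_j),\qquad|\theta_j|\le U .
\end{equation}

Along the initial chain, each deviation is positive and at most the square of the previous one. So the deviation $\sigma$ that represents $v^{(0)}$ satisfies $0<\sigma\le\delta^{4^T}$. In all later layers, $|\theta_j|\le\sigma$.

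Put $\sigma_0=\sigma$. Put $\sigma_t=\delta\sigma_{t-1}$ for a linear layer, and $\sigma_t=\delta\sigma_{t-1}^2$ for a squaring layer. Let $\tilde v^{(t)}$ be the vector of deviations in layer $t$, divided by $\sigma_t$. By \eqref{eq:gate}, $\tilde v^{(t)}_j=G_j(\tilde v^{(t-1)})(1+\theta_j)$. With $M_t=4^{3^t}$, we claim that
\[
 \|v^{(t)}\|_\infty,\ \|\tilde v^{(t)}\|_\infty\le M_t,\qquad\|\tilde v^{(t)}-v^{(t)}\|_\infty\le\sigma M_t .
\]
This holds for $t=0$. On the cube $\|\cdot\|_\infty\le M=M_{t-1}$, each $G_j$ is bounded by $M^2$ and has Lipschitz constant at most $2M$ for this norm. So the new entries are at most $2M^2\le M^3$, and the new error is at most $3\sigma M^2\le\sigma M^3$. This proves the claim.

Since $\sigma M_T<1$ and $v^{(T)}$ is a nonzero integer, $u_m$ has the sign of $v^{(T)}$. Thus $x_m<1$ if $V>0$, and $x_m>1$ otherwise.

Finally, let $r=x_Ax_B$. The last two equations say that $x_A=1+x_m-r$ and $x_B=2-r$, so
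\[
 r=(1+x_m-r)(2-r),\qquad0<r<\min(1+x_m,2).
\]
On this interval the right side decreases to $0$, and at $r=1$ it equals $x_m$. So there is exactly one solution, and $r-1$ has the sign of $x_m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $x$ be the steady state, and let $r=x_Ax_B$. By Lemma~\ref{lem:signal}, it suffices to show that \eqref{eq:hard} has a complex-balanced realization if and only if $r\le1$. For each exponent $y$ of the system, let $b_y$ be the corresponding term $x^yw_y$. By Theorem~\ref{thm:CJY}, a realization exists if and only if there is a balanced flux $J\ge0$ on these exponents with $\sum_{y'}J_{y\to y'}(y'-y)=b_y$ for all $y$. We write $e_j,e_A,e_B$ for the unit vectors.

Suppose $J$ exists. All vertices have nonnegative coordinates. So if $y$ and $b_y$ both have zero $A$-coordinate, or both have zero $B$-coordinate, then $y$ sends no flux to $e_A+e_B$. This applies to every vertex except $0$ and $e_A+e_B$. The $A$-coordinate of $b_0$ is $\delta$, so the flux into $e_A+e_B$ is at most $\delta$. The $A$-coordinate of $b_{e_A+e_B}$ is $-\delta r$, and an edge leaving this vertex lowers that coordinate by at most $1$. So the outgoing flux is at least $\delta r$. Hence $r\le1$.

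Conversely, suppose $r\le1$. Let $\Sigma$ be the simplex with vertices $0,2e_0,\dots,2e_m,e_A,e_B$; we call these \emph{corners}. They are all exponents of the system. For each exponent $y\ne0$ we choose $\rho_y>0$ with $y+b_y/\rho_y\in\Sigma$, as follows.
\begin{itemize}
\item For $y=e_A$, $e_B$, $e_A+e_B$, take $\rho_y=\delta x_A$, $\delta x_B$, $\delta r$, respectively. The resulting point is $0$.
\item For $y=2e_a$, take $\rho_y=x_a^2/2$. The resulting point is $4\delta$ times a sum of at most $m$ unit vectors.
\item For $y=e_a$ with $0\le a\le m$, take $\rho_y=1/(10m)$. Here $b_y\ge0$ and $\|b_y\|_1\le14m\delta\le\rho_y/2$.
\item For $y=e_a+e_j$ with $a<j\le m$, take $\rho_y=1/(10m)$. Here $b_y=-te_j$ with $0<t\le12\delta\le\rho_y$.
\end{itemize}
Send a total flux $\rho_y$ from $y$ to the corners, in proportion to the barycentric coordinates of $y+b_y/\rho_y$. This realizes $b_y$.

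For each $y$ that is not a corner, add the flux $\rho_y$ on the edge $0\to y$. This balances $y$. It remains to realize $b_0-\sum\rho_yy$ at the vertex $0$, where the sum is over these $y$. The $j$th coordinate of this vector is at least $1-6\delta-(m+1)/(10m)>0$. Its $A$- and $B$-coordinates equal $\delta(1-r)\ge0$. So it is realized by edges from $0$ to the other corners.

Let $P_y$ be the incoming flux minus the outgoing flux at $y$. Then $\sum_yP_y=0$, and $\sum_yP_y\,y=\sum_yb_y=0$ because $x$ is a steady state. Only corners contribute to these sums, and the corners are affinely independent. Hence every $P_y$ vanishes, and the flux is balanced.
\end{proof}

Theorems~\ref{thm:convex}, \ref{thm:approx}, \ref{thm:exact} and~\ref{thm:hard} together prove the main theorem. In particular, unless $\PosSLP\in\mathrm P$, the convex problem of Theorem~\ref{thm:convex} cannot be replaced by a rational linear program constructed in polynomial time.

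\section{Conclusion}

Once new vertices have been ruled out, the remaining obstacle to finding a complex-balanced realization is the unknown steady state. We have shown that the steady state and the realization can be sought together in one convex problem. Existence can be decided with polynomially many arithmetic operations, and its exact bit complexity is that of $\PosSLP$. For detailed balancing we have proved the characterization and the upper bounds, but no lower bound. For linear conjugacy we have proved only the characterization. The algorithms are designed for worst-case bounds, and we have not studied their practical performance.

\begin{thebibliography}{99}
\small
\bibitem{ABKM} E. Allender, P. B\"urgisser, J. Kjeldgaard-Pedersen, and P. B. Miltersen, \emph{On the complexity of numerical analysis}, SIAM J. Comput., 38 (2009), pp. 1987--2006.
\bibitem{AFSZ} I. Anagnostides, G. Farina, T. Sandholm, and B. H. Zhang, \emph{A polynomial-time algorithm for variational inequalities under the Minty condition}, arXiv:2504.03432, 2025.
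\bibitem{BPR} S. Basu, R. Pollack, and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.
\bibitem{Boros} B. Boros, G. Craciun, O. Henriksson, J. Jin, and D. Rojas La Luz, \emph{A flux-based approach for analyzing the disguised toric locus of reaction networks}, arXiv:2510.03621, 2025.
\bibitem{BCS} L. Brustenga i Moncus\'i, G. Craciun, and M.-S. Sorea, \emph{Disguised toric dynamical systems}, J. Pure Appl. Algebra, 226 (2022), 107035.
\bibitem{CS} V. Chandrasekaran and P. Shah, \emph{Relative entropy relaxations for signomial optimization}, SIAM J. Optim., 26 (2016), pp. 1147--1173.
\bibitem{CJY} G. Craciun, J. Jin, and P. Y. Yu, \emph{An efficient characterization of complex-balanced, detailed-balanced, and weakly reversible systems}, SIAM J. Appl. Math., 80 (2020), pp. 183--205; arXiv:1812.06214.
\bibitem{ESY} K. Etessami, A. Stewart, and M. Yannakakis, \emph{Polynomial time algorithms for multi-type branching processes and stochastic context-free grammars}, in Proc. 44th ACM Symposium on Theory of Computing, 2012.
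\bibitem{EY} K. Etessami and M. Yannakakis, \emph{On the complexity of Nash equilibria and other fixed points}, SIAM J. Comput., 39 (2010), pp. 2531--2597.
\bibitem{FT26} R. M. T. Fleming and I. Thiele, \emph{Variational kinetics: elementary reaction kinetics via conic optimisation}, arXiv:2607.25217, 2026.
\bibitem{FT} A. Frank and \'E. Tardos, \emph{An application of simultaneous Diophantine approximation in combinatorial optimization}, Combinatorica, 7 (1987), pp. 49--65.
\bibitem{Gop} M. Gopalkrishnan, \emph{On the Lyapunov function for complex-balanced mass-action systems}, arXiv:1312.3043, 2013.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}, Springer, 1988.
\bibitem{HJ} F. Horn and R. Jackson, \emph{General mass action kinetics}, Arch. Rational Mech. Anal., 47 (1972), pp. 81--116.
\bibitem{JSS} M. D. Johnston, D. Siegel, and G. Szederk\'enyi, \emph{Dynamical equivalence and linear conjugacy of chemical reaction networks: new results and methods}, arXiv:1111.1441, 2011.
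\bibitem{LLL} A. K. Lenstra, H. W. Lenstra, Jr., and L. Lov\'asz, \emph{Factoring polynomials with rational coefficients}, Math. Ann., 261 (1982), pp. 515--534.
\bibitem{MDR} S. M\"uller, A. Deshpande, and G. Regensburger, \emph{Disguised complex balance via positive algebraic geometry}, arXiv:2607.04810, 2026.
\bibitem{SH} G. Szederk\'enyi and K. M. Hangos, \emph{Finding complex balanced and detailed balanced realizations of chemical reaction networks}, J. Math. Chem., 49 (2011), pp. 1163--1179.
\bibitem{TV} S. P. Tarasov and M. N. Vyalyi, \emph{Semidefinite programming and arithmetic circuit evaluation}, Discrete Appl. Math., 156 (2008), pp. 2070--2078.
\bibitem{VY} S. A. Vavasis and Y. Ye, \emph{A primal-dual interior point method whose running time depends only on the constraint matrix}, Math. Program., 74 (1996), pp. 79--120.
\end{thebibliography}

\end{document}
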